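\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mypara}[1]{\medskip\noindent{\bf #1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Grow}{\textnormal{\textsc{Grow}}}
\newcommand{\Peel}{\textnormal{\textsc{Peel}}}

\begin{document}
\title{A Short Proof for Length-Constrained Directed Steiner Forest\\ in Planar Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Length-Constrained Directed Steiner Forest asks for a cheapest subgraph that
joins each of $k$ source-sink pairs by a directed path of length at most $h$.
For planar digraphs, Chekuri and Jain gave an $O(\log^6 k)$-approximation whose
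paths have length $O(\log k)\cdot h$. We give a short, self-contained proof of
their theorem that uses no linear programming, no layered digraphs and no
contractions. It also improves the ratio to $O(\log^5 k)$. A small variation
recovers the constant length slack recently obtained by Hershkowitz, Huang,
Jain and Korimilli.
\end{abstract}

\section{Introduction}

An instance of \emph{Directed Steiner Forest} (DSF) is a digraph $G=(V,E)$ with
nonnegative edge costs $c$ and $k$ demand pairs $(s_i,t_i)$. One seeks a
cheapest subgraph in which every $s_i$ reaches $t_i$. \emph{Directed Steiner
Tree} (DST) is the case of a common source. In general digraphs, DSF is as hard
to approximate as Label Cover \cite{DK99}. Planar digraphs behave much better:
there DST has an $O(\log k)$-approximation \cite{FM}, and DSF has an
$O(\log^6 k)$-approximation \cite{CJ25}.

In \emph{Length-Constrained} DSF (LC-DSF), edges also have nonnegative lengths
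$\ell$, and each pair must be joined by a path of length at most a given bound
$h$. Chekuri and Jain \cite{CJ26} proved that the ratio $O(\log^6 k)$ is still
attainable in planar digraphs if $h$ may be exceeded by a factor $O(\log k)$.
Their proof has two halves. The structural half finds a cheap \emph{junction
tree} inside an optimal solution, through a decomposition into $3$-layered
minors, a separator recursion on these minors, and a recursion along one path.
The algorithmic half solves an exponential-size LP for the best junction tree,
buckets the solution into solutions of a single-source LP, and rounds these by
another separator recursion. Hershkowitz, Huang, Jain and Korimilli \cite{HHJK}
reduce the length violation to a constant by plugging a more refined rounding
algorithm into the same framework. We know of no other proof. This paper shows
that both LPs and the layered minors can be dropped.

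\subsection{Our Results}

\begin{definition}
Let $\opt$ be the optimal cost for the length bound $h$. An
\emph{$(\alpha,\beta)$-approximation} is a polynomial-time algorithm that
returns a subgraph of cost at most $\alpha\cdot\opt$ containing, for every $i$,
an $s_i$-$t_i$ path of length at most $\beta h$. The factor $\beta$ is the
\emph{length slack}.
\end{definition}

\begin{theorem}\label{thm:main}
LC-DSF in planar digraphs has a deterministic
$(O(\log^5 k),O(\log k))$-approximation.
\end{theorem}

This is the main theorem of \cite{CJ26} with one logarithm removed from the
ratio. To our knowledge, the ratio is new even without length constraints. The
proof occupies Sections~\ref{sec:prelim}--\ref{sec:dsf} and assumes only
textbook facts about plane graphs and shortest paths. The two theorems of
\cite{CJ26} on length-constrained DST are neither used nor reproved.

\subsubsection{Extension}

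Changing the metric in one subroutine gives the result of \cite{HHJK} on LC-DSF
as well. This is done in Section~\ref{sec:slack}, which the main proof does not
need.

\begin{theorem}[first proved in \cite{HHJK}]\label{thm:slack}
For every $\eps\in(0,1)$, LC-DSF in planar digraphs has an
$(O(\eps^{-1}\log^6 k),6+\eps)$-approximation.
\end{theorem}

\subsection{Technical Overview}

Like \cite{CJ25,CJ26}, we cover the pairs greedily by junction trees, which are
partial solutions that route all their pairs through one root. Three changes
shorten the argument.

\mypara{A price in place of the optimum.}
The DST algorithm of Friggstad and Mousavi \cite{FM} discards the vertices
farther than $\gamma$ from the root, buys a separator made of three paths, and
recurses. The radius $\gamma$ must estimate the optimum of the current
subproblem, so it is either guessed \cite{FM} or read from an LP
\cite{CJKZZ,CJ26}. We fix a price $\lambda$ and let $\gamma$ be $\lambda$ times
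the number of terminals in the subproblem. Some terminals may now be missed.
However, any subgraph that reaches missed terminals by short paths must pay at
least $\lambda$ for each of them.

\mypara{Peeling in place of the LPs.}
A junction tree has to serve the sources and the sinks of the \emph{same} pairs.
This is the reason for the LP in \cite{CJ25,CJ26}. We run the above procedure
separately on the two sides and keep the pairs served by both. If more than half
of the pairs are kept, we have a good junction tree. Otherwise we start again
with the kept pairs. There are $O(\log k)$ rounds, and a cheap junction tree
loses too few pairs in each round for all of them to disappear.

\mypara{Demand paths in place of layers.}
The layering in \cite{CJ26} serves to make separators consist of short directed
paths. An optimal solution already comes with such paths, one for each pair, and
we build the separators out of them. They need not form a tree, so we prove a
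separator lemma that requires none. This groups the demand paths into
\emph{stars}, in which one path meets all the others. Each star is then handled
by the one-path argument of \cite{CJ26}, which we prove in the form we need.

\subsection{Related Work}

\mypara{Junction trees.}
The technique is implicit in \cite{Cetal99} and was developed for buy-at-bulk
network design in \cite{HKS06,CHKS}. The greedy algorithm in that line of work
also alternates between sources and sinks and discards pairs after a failed
attempt. It is the closest precedent we know for our peeling step.

\mypara{Length constraints.}
Combining cost and length into one \emph{mixture metric} is a standard device;
see \cite{HHZ21}. It was used with planar separators in \cite{HH,CJ26,HHJK}.

\mypara{Path separators.}
For the root paths of a spanning tree, Lemma~\ref{lem:sep} is due to Lipton and
Tarjan \cite{LT79} and Thorup \cite{Tho04}. Harb, Huang and Zheng \cite{HHZ24}
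extend the Lipton--Tarjan separator to non-crossing path systems, in order to
separate unit disk graphs by neighborhoods of shortest paths. We separate the
intersection graph of the demand paths in a similar way, and its breadth-first
levels play the role of Thorup's layers \cite{Tho04}. Our proof of
Lemma~\ref{lem:sep} is a mod~$2$ filling argument of the kind used by Gromov
\cite{Gro10} for topological overlap.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We identify the pair $(s_i,t_i)$ with its index $i\in[k]$ and put
$L=\lfloor\log_2 k\rfloor+1$, so that $k<2^L$. For a subgraph $H$, let $c(H)$ be
the total cost of its edges, and let $\ell_H(u,v)$ be the least length of a
directed $u$-$v$ path in $H$ (infinite if there is none). Two paths \emph{meet}
if they share a vertex. The words \emph{connected} and \emph{component} always
refer to the underlying undirected graph, and a vertex set is connected if it
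induces a connected subgraph.

We assume that the instance is feasible and, after clearing denominators, that
costs are integers. If the edges of cost zero form a solution we return them, so
we may assume $\opt\ge1$. We also assume $h>0$; if $h=0$, delete the edges of
positive length and set $h=1$.

\subsection{Planar Separator}

Planarity enters the proof only through the following lemma.

\begin{lemma}\label{lem:sep}
Let $G$ be a planar graph with a vertex $r$ and nonnegative vertex weights of
total $W$. For each vertex $v$, let $R_v$ be any connected vertex set containing
$r$ and $v$. Then there are vertices $u_1,u_2,u_3$, not necessarily distinct,
such that each component of $G-(R_{u_1}\cup R_{u_2}\cup R_{u_3})$ has weight at
most $W/2$.
\end{lemma}

Such vertices can be found in polynomial time by trying all triples.

\begin{proof}
We may assume that $G$ is simple, undirected and has at least four vertices.
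Adding edges preserves the hypothesis and only merges components, so let $G$ be
a plane triangulation. We add sets of edges, and sets of faces, modulo~$2$.
Recall that an edge set with all degrees even is the boundary of exactly two
sets of faces, and that these are complementary.

Call a component \emph{heavy} if its weight exceeds $W/2$, and suppose the lemma
fails. Then for each edge $e=xy$, the graph $G-(R_x\cup R_y)$ has a unique heavy
component $K_e$. Likewise, for each face $f=xyz$, the graph
$G-(R_x\cup R_y\cup R_z)$ has a unique heavy component $K_f$. By uniqueness,
$K_f\subseteq K_e$ for each edge $e$ of $f$.

For each $v$, let $p_v$ be the edge set of an $r$-$v$ path inside $R_v$. For
$e=xy$, the set $p_x+e+p_y$ has even degrees, and none of its edges touches
$K_e$. Since $K_e$ is connected, all faces incident to its vertices lie on the
same side of this set. Let $S_e$ be the other side. Thus $S_e$ is a set of faces
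with boundary $p_x+e+p_y$ that contains no face incident to $K_e$.

Let $f$ be a face with edges $e_1,e_2,e_3$. The paths $p_v$ cancel in the
boundary of $S_{e_1}+S_{e_2}+S_{e_3}$, leaving $e_1+e_2+e_3$. So this sum is
$\{f\}$ or its complement. A face incident to $K_f$ lies in none of the three
summands, and it differs from $f$ because the corners of $f$ are not in $K_f$.
Hence
\[
  S_{e_1}+S_{e_2}+S_{e_3}=\{f\}.
\]
Add these equations over all faces $f$. Each edge lies on two faces, so the left
sides sum to the empty set. The right sides sum to the set of all faces, a
contradiction.
\end{proof}

\section{Length-Constrained Directed Steiner Tree at a Fixed Price}\label{sec:dst}

This section gives our single-source subroutine. It may leave terminals
unconnected, but only terminals that are expensive for every solution.

\begin{lemma}\label{lem:tree}
Given a planar digraph $G$, a root $r$, terminals $(t_i)_{i\in A}$ with
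$|A|\le k$, a length bound $b>0$ and a price $\lambda>0$, one can compute in
polynomial time a subgraph $F$ containing $r$ such that:
\begin{enumerate}
\item[(a)] $c(F)\le 6L\lambda|A|$;
\item[(b)] $\ell_F(r,v)\le 2Lb$ for every vertex $v$ of $F$;
\item[(c)] for every subgraph $H\subseteq G$, at most $c(H)/\lambda$ indices
$i\in A$ satisfy both $t_i\notin V(F)$ and $\ell_H(r,t_i)\le b$.
\end{enumerate}
\end{lemma}

For $U\subseteq V$, let $w(U)=|\{i\in A:t_i\in U\}|$. A subproblem is a pair
$(Z,U)$ of disjoint vertex sets, where $Z\subseteq V(F)$ is connected and
contains $r$. An \emph{entry path} for $(Z,U)$ is a directed path whose first
vertex is in $Z$ and whose other vertices, if any, are in $U$. We start with $F$
equal to the single vertex $r$ and call $\Grow(\{r\},V\setminus\{r\})$.

\begin{algorithm}[H]
\caption{$\Grow(Z,U)$}
\begin{algorithmic}[1]
\State If $w(U)=0$, return.
\State Let $\gamma=\lambda w(U)$.
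\State\label{line:paths} For each $v$ at which an entry path ends, let $Q_v$ be
one that minimizes $c(Q_v)/\gamma+\ell(Q_v)/b$.
\State\label{line:ball} Let $B$ be the set of vertices $v$ for which this minimum
is at most $2$.
\State Apply Lemma~\ref{lem:sep} to $G[B]$ with $R_v=Z\cup V(Q_v)$, using weight
$0$ on $Z$ and $w$ elsewhere.
\State Add $Q_{u_1},Q_{u_2},Q_{u_3}$ to $F$, and let
$Z'=R_{u_1}\cup R_{u_2}\cup R_{u_3}$.
\State Call $\Grow(Z',C)$ for the vertex set $C$ of each component of
$G[B\setminus Z']$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
We have $Z\subseteq B\subseteq Z\cup U$. A prefix of an entry path is an entry
path, so $V(Q_v)\subseteq B$ for $v\in B$. Thus Lemma~\ref{lem:sep} applies, and
the sets $C$ are disjoint subsets of $U$ with $w(C)\le w(U)/2$. Consequently
paths are bought on at most $L$ levels of the recursion, and the sets $U$ on one
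level are disjoint. In particular, the running time is polynomial.

A call buys three paths of cost at most $2\lambda w(U)$ each. One level
therefore costs at most $6\lambda|A|$, which gives (a). Each bought path has
length at most $2b$ and starts at $r$ or on a path bought at an earlier level,
which gives (b).

For (c), fix $H$, and let $H_U$ be the set of edges of $H$ with head in $U$. Call
$i$ \emph{bad} for $(Z,U)$ if $t_i\notin V(F)$ and $H$ contains an entry path to
$t_i$ of length at most $b$. We show, from the bottom of the recursion upward,
that each call has at most $c(H_U)/\lambda$ bad indices. For the first call this
gives (c).

A bad index has $t_i\in U$, so the claim holds if $c(H_U)\ge\lambda w(U)$.
Otherwise $c(H_U)<\gamma$. Let $i$ be bad, with entry path $P$. All edges of $P$
are in $H_U$, so $c(P)/\gamma+\ell(P)/b\le2$, and $P$ lies in $B$. The path $P$
starts in $Z'$ and ends outside $Z'$, because $Z'\subseteq V(F)$. Its suffix from
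its last vertex in $Z'$ is therefore an entry path for some child $(Z',C)$, and
$i$ is bad for that child. By induction, the number of bad indices is at most
$\sum_C c(H_C)/\lambda\le c(H_U)/\lambda$.
\end{proof}

\section{Length-Constrained Directed Steiner Forest}\label{sec:dsf}

\begin{definition}
A \emph{$b$-junction tree} with root $r$ \emph{covering} a nonempty set $A$ of
pairs is a subgraph $H$ with $\ell_H(s_i,r)\le b$ and $\ell_H(r,t_i)\le b$ for
all $i\in A$. Its \emph{density} is $c(H)/|A|$.
\end{definition}

Section~\ref{sec:exist} shows that a junction tree of low density exists.
Section~\ref{sec:find} finds one and completes the proof of
Theorem~\ref{thm:main}.

\subsection{Existence of a Low-Density Junction Tree}\label{sec:exist}

\begin{theorem}[first proved, up to the constant, in \cite{CJ26}]\label{thm:exist}
For every nonempty $N\subseteq[k]$, some $3h$-junction tree covering a subset of
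$N$ has density at most $36L^2\,\opt/|N|$.
\end{theorem}

Fix an optimal solution, and in it an $s_i$-$t_i$ path $P_i$ of length at most
$h$ for each $i$. Write $G_A=\bigcup_{i\in A}P_i$. A set $S$ of pairs is a
\emph{star} if it has a \emph{center} $j\in S$ such that $P_j$ meets $P_i$ for
all $i\in S$.

\subsubsection{Partition into stars}

\begin{lemma}\label{lem:stars}
Every $A\subseteq[k]$ can be partitioned into stars so that each vertex lies in
$G_S$ for at most $12L$ of the stars $S$.
\end{lemma}

\begin{proof}
We prove the bound $12q$ for $|A|<2^q$ by induction on $q$. For $q=0$ the set $A$
is empty. Let $I$ be the graph on $A$ in which $i$ and $j$ are adjacent when
$P_i$ meets $P_j$. Different components of $I$ use disjoint vertices of $G$, so
we may assume that $I$ is connected. Take a breadth-first search tree of $I$, and
let $r$ be a vertex on the path of its root.

For each vertex $v$ of $G_A$, choose $i\in A$ with $v\in P_i$, and let $J_v$
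consist of $i$ and its ancestors in the tree. The set
$R_v=\bigcup_{j\in J_v}V(P_j)$ is connected in $G_A$ and contains $r$ and $v$.
Apply Lemma~\ref{lem:sep} to $G_A$, placing one unit of weight on $s_i$ for each
$i\in A$, and let $J=J_{u_1}\cup J_{u_2}\cup J_{u_3}$. Make each $j\in J$ the
center of a star. Each other index that has a neighbor in $J$ joins the star of
one such neighbor.

The indices whose paths contain a given vertex are pairwise adjacent in $I$, so
they occupy at most two consecutive depths of the tree. The centers of their
stars therefore occupy at most four depths. Since $J$ has at most three elements
at each depth, the vertex lies in at most $12$ of the new stars.

The path of each remaining index avoids $R_{u_1}\cup R_{u_2}\cup R_{u_3}$, so it
lies in one component of the rest of $G_A$. Group these indices by component. A
group has at most $|A|/2<2^{q-1}$ members, since its component contains their
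sources. Partition each group by induction. Different groups use disjoint
vertices, so each vertex lies in at most $12(q-1)$ further stars.
\end{proof}

\subsubsection{One star}

The next proof is the one-path argument of Chekuri and Jain \cite{CJ26}, with the
split made at the median pair.

\begin{lemma}\label{lem:onestar}
Every star $S$ can be partitioned into sets that are covered by $3h$-junction
trees of total cost at most $3L\,c(G_S)$.
\end{lemma}

\begin{proof}
Let $P$ be the path of the center. For $i\in S$, choose a vertex $v_i$ common to
$P_i$ and $P$. It splits $P_i$ into an $s_i$-$v_i$ path $P_i^-$ and a $v_i$-$t_i$
path $P_i^+$. Order $S$ by the position of $v_i$ along $P$, breaking ties
arbitrarily. For $A\subseteq S$, let $H_A^-=\bigcup_{i\in A}P_i^-$ and
$H_A^+=\bigcup_{i\in A}P_i^+$, and let $H_A^0$ be the minimal subpath of $P$
containing all $v_i$ with $i\in A$. Put
\[
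  \Phi(A)=c(H_A^-)+c(H_A^0)+c(H_A^+).
\]
We show by induction on $q$ that if $|A|<2^q$, then $A$ can be partitioned and
covered at total cost at most $q\,\Phi(A)$. This suffices, as
$\Phi(S)\le3c(G_S)$.

The empty set costs nothing. Otherwise let $m$ be a median of $A$, and let
$H=H_A^-\cup H_A^0\cup H_A^+$. Let $M$ be the set of $i\in A$ with
$\ell_H(s_i,v_m)\le3h$ and $\ell_H(v_m,t_i)\le3h$. Then $m\in M$, and $H$ is a
$3h$-junction tree of cost at most $\Phi(A)$ covering $M$. Let $A_1$ and $A_2$ be
the members of $A\setminus M$ before and after $m$. Each has size at most
$|A|/2$.

Take $i\in A_1$ and $j\in A_2$, so that $v_i,v_m,v_j$ occur in this order on
$H_A^0$. If $P_i^-$ and $P_j^-$ shared a vertex $x$, then $H$ would contain the
walks
\[
  s_j\to x\to v_i\to v_m \qquad\text{and}\qquad v_m\to v_j\to t_j .
\]
Each arrow is a subpath of $P_i$, $P_j$ or $P$, and so has length at most $h$.
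This would put $j$ in $M$. Similarly, if $P_i^+$ and $P_j^+$ shared a vertex $x$,
the walks $s_i\to v_i\to v_m$ and $v_m\to v_j\to x\to t_i$ would put $i$ in $M$.

So $H_{A_1}^-$ is disjoint from $H_{A_2}^-$, and $H_{A_1}^+$ is disjoint from
$H_{A_2}^+$. The subpaths $H_{A_1}^0$ and $H_{A_2}^0$ lie on opposite sides of
$v_m$ and share no edge. Hence $\Phi(A_1)+\Phi(A_2)\le\Phi(A)$. By induction,
covering $A_1$ and $A_2$ costs at most $(q-1)\Phi(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Partition $N$ into stars by Lemma~\ref{lem:stars}. Each edge of the optimal
solution lies in at most $12L$ of the graphs $G_S$, so
$\sum_S c(G_S)\le12L\,\opt$. By Lemma~\ref{lem:onestar}, all of $N$ is covered by
$3h$-junction trees of total cost at most $36L^2\,\opt$. One of them has density
at most $36L^2\,\opt/|N|$.
\end{proof}

\subsection{Finding a Low-Density Junction Tree}\label{sec:find}

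The following procedure takes a root $r$, a set $N$ of pairs and a price
$\lambda>0$.

\begin{algorithm}[H]
\caption{$\Peel(r,N,\lambda)$}
\begin{algorithmic}[1]
\State $A\gets N$
\While{$A\ne\emptyset$}
  \State Obtain $F^+$ from Lemma~\ref{lem:tree} with root $r$, terminals
  $(t_i)_{i\in A}$, bound $3h$ and price $\lambda$.
  \State Obtain $F^-$ likewise for $(s_i)_{i\in A}$ in the reverse of $G$, and
  restore its edge directions.
  \State $A'\gets\{i\in A: s_i\in V(F^-)\text{ and }t_i\in V(F^+)\}$
  \State If $|A'|>|A|/2$, return $F^-\cup F^+$ and $A'$. Otherwise set $A\gets A'$.
\EndWhile
\State Report failure.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:peel}
If $\Peel(r,N,\lambda)$ succeeds, it returns a $6Lh$-junction tree of density at
most $24L\lambda$. If it fails, then every $3h$-junction tree with root $r$
covering a subset of $N$ has density at least $\lambda/(2L)$.
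\end{lemma}

\begin{proof}
On success, Lemma~\ref{lem:tree}(b) shows that $F^-\cup F^+$ is a $6Lh$-junction
tree covering $A'$. By (a), it costs at most $12L\lambda|A|\le24L\lambda|A'|$.

On failure, every round at least halves $A$, so all pairs of $N$ are discarded
within $L$ rounds. Let $H$ be a $3h$-junction tree with root $r$ covering
$M\subseteq N$. By (c), in any one round at most $c(H)/\lambda$ pairs of $M$ are
discarded because $t_i\notin V(F^+)$, and at most $c(H)/\lambda$ because
$s_i\notin V(F^-)$. Thus $|M|\le2L\,c(H)/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $N=[k]$ and $\lambda=1/k$. While $N\ne\emptyset$, run
$\Peel(r,N,\lambda)$ for every $r\in V$. If some run succeeds, buy its junction
tree and remove its pairs $A'$ from $N$. If all runs fail, double $\lambda$.

When all runs fail, Theorem~\ref{thm:exist} and Lemma~\ref{lem:peel} give
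$\lambda\le72L^3\,\opt/|N|$. Since $\opt\ge1$ and $N$ only shrinks, the inequality
\[
  \lambda\le144L^3\,\opt/|N|
\]
holds in every iteration. So there are $O(\log(kL\,\opt))$ doublings and at most
$k$ purchases, and the running time is polynomial.

By Lemma~\ref{lem:peel}, every pair is joined by a path of length at most $12Lh$.
A purchase costs at most $24L\lambda|A'|=O(L^4)\cdot\opt\cdot|A'|/|N|$. Over all
purchases, the fractions $|A'|/|N|$ sum to at most
$1+\frac12+\dots+\frac1k\le L$. The total cost is therefore $O(L^5)\cdot\opt$.
\end{proof}

\section{Constant Length Slack}\label{sec:slack}

To prove Theorem~\ref{thm:slack}, we let $\Grow$ remember how much length has
been used to reach $Z$, and we give cost a smaller share in the mixture. The idea
of tuning the mixture so that excess length is charged to cost comes from
\cite{HHJK}. Their algorithm also buys shortcuts to the separator paths, which
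are not needed here.

\begin{lemma}\label{lem:tree2}
For $\eps\in(0,1)$, Lemma~\ref{lem:tree} holds with the bound
$3L(1+L/\eps)\lambda|A|$ in (a), the bound $(1+\eps)b$ in (b), and (c) unchanged.
\end{lemma}

\begin{proof}
Let $\delta=\eps b/L$. Each call now also receives labels $d\colon Z\to[0,b]$,
starting from $d(r)=0$. For an entry path $Q$ with first vertex $z$, write
$\hat\ell(Q)=d(z)+\ell(Q)$. In line~\ref{line:paths} of $\Grow$, let $Q_v$
minimize $\hat\ell(Q_v)+\delta\,c(Q_v)/\gamma$, and call the minimum $\pi(v)$. In
line~\ref{line:ball}, let $B=\{v:\pi(v)\le b+\delta\}$. The children receive the
labels $d'(v)=\max\{\pi(v)-\delta,0\}\in[0,b]$ for $v\in Z'$. As before, $B$
contains $Z$ and every $Q_v$ with $v\in B$, and paths are bought only at depths
$0,\dots,L-1$.

A bought path costs at most $\gamma(b+\delta)/\delta=(1+L/\eps)\gamma$, which
gives (a).

For (b), we show that a call at depth $j$ has $\ell_F(r,z)\le d(z)+j\delta$ for
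all $z\in Z$. This holds for the first call. Prefixes of minimizing entry paths
are minimizing, so for each $v\in Z'$ the graph $F$ contains an entry path that
attains $\pi(v)$. Hence
$\ell_F(r,v)\le\pi(v)+j\delta\le d'(v)+(j+1)\delta$. This is the claim for the
children, and its right side is at most $b+L\delta=(1+\eps)b$.

For (c), repeat the earlier induction, now requiring $\hat\ell(P)\le b$ of the
entry path $P$ of a bad index $i$. If $c(P)<\gamma$, then every vertex $v$ of
$P$, with suffix $P[v,t_i]$, satisfies
\[
  \pi(v)+\ell(P[v,t_i])\le\hat\ell(P)+\delta\le b+\delta .
\]
So $P$ lies in $B$. For the last vertex $v$ of $P$ in $Z'$, this inequality and
$\ell(P)\le b$ give $d'(v)+\ell(P[v,t_i])\le b$. Thus $i$ is bad for a child, and
the count is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slack}]
Use Lemma~\ref{lem:tree2}, with $\eps/6$ in place of $\eps$, inside $\Peel$. A
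successful run now returns a $(3+\eps/2)h$-junction tree of density
$O(L^2\lambda/\eps)$. The guarantee on failure uses only (c), so it is the same
as before. The proof of Theorem~\ref{thm:main} then gives cost
$O(L^6/\eps)\cdot\opt$ and paths of length at most $(6+\eps)h$.
\end{proof}

\end{document}
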